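\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}\newcommand{\CW}{\mathcal W}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}
\newcommand{\bB}{\mathbf B}\newcommand{\bG}{\mathbf G}
\newcommand{\bV}{\mathbf V}\newcommand{\bX}{\mathbf X}
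\newcommand{\rK}{\mathrm K}\newcommand{\sS}{\mathscr S}
\newcommand{\Mloc}{\mathrm M^{\mathrm{loc}}}
\newcommand{\Mss}{\mathrm M^{\mathrm{ss}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A short construction of semi-stable integral models]
{A short construction of semi-stable integral models for Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yang, Zachos and Zhao that PEL local
models with maximal parahoric level at an odd prime, for a split algebra and
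without ramified unitary factors, have semi-stable equivariant modifications
after an explicit base change. The modification is built from smooth
Lagrangian Grassmannians by blowing up smooth centers, and is mapped to the
local model only at the end. No equation of the local model is needed, and one
argument covers unitary, symplectic and orthogonal groups together with their
Weil restrictions and products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}
Integral models of Shimura varieties with parahoric level at $p$ are usually
singular. Their singularities are those of the canonical local model
$\Mloc_{\CG,\mu}$, a projective scheme over the integers of the local reflex
field $E$ on which the parahoric group scheme $\CG$ acts. A resolution of
$\Mloc_{\CG,\mu}$ can be transferred to the Shimura variety provided that it
respects this action. This leads to the following conjecture of Pappas.

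\begin{conj}[{\cite[\S2.12]{Pa}, \cite[\S8.4]{PRS}}]\label{conj}
The scheme $\Mloc_{\CG,\mu}$ has a $\CG_{\CO_E}$-equivariant proper
modification with the same generic fiber which is regular and whose special
fiber, possibly non-reduced, has simple normal crossings.
\end{conj}

Yang, Zachos and Zhao \cite{YZZ1} proved a strong form of the conjecture, after
a finite base change, for a large class of PEL data with maximal parahoric
level. Our aim is to prove their theorem by a simpler method. Earlier work is
discussed in \S\ref{ss-previous}.

Fix a prime $p>2$ and a PEL datum $(\bB,*,\bV,\langle\ ,\ \rangle,\mathbf h)$
with similitude group $\bG$ and Shimura varieties $\Sh_\rK(\bG,\bX)$. Let $G$ be
the neutral component of $\bG_{\BQ_p}$, let $\mu$ be the class of the Hodge
cocharacter, and let $E/\BQ_p$ be its field of definition. The hypothesis of
\cite{YZZ1} is:
\begin{enumerate}
\item[$(\dagger)$] every simple factor of $\bB_{\BQ_p}$ is a matrix algebra
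over a field, and no ramified unitary group occurs as a factor of
$G^{\mathrm{ad}}$.
\end{enumerate}
A scheme over a discrete valuation ring $\CO$ with uniformizer $\pi$ is called
\emph{semi-stable} if it is of finite type and is, Zariski locally, smooth over
$\Spec\CO[t_1,\dots,t_s]/(t_1\cdots t_s-\pi)$ for some $s\geq1$.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{YZZ1}}]\label{main}
Suppose that $(\dagger)$ holds and that $\CG$ is a maximal parahoric group
scheme of $G$. Let $E'/E$ be any finite extension such that
\begin{enumerate}
\item[(a)] $E'$ splits the center of $\bB_{\BQ_p}$;
\item[(b)] if $F$ is the center of a factor of $\bB_{\BQ_p}$ of symplectic or
orthogonal type, then $e(E'/\BQ_p)$ is an even multiple of $e(F/\BQ_p)$.
\end{enumerate}
Then there are a semi-stable $\CO_{E'}$-scheme $\Mss$ with an action of
$\CG_{\CO_{E'}}$ and an equivariant projective morphism
\[
\Mss\longrightarrow\Mloc_{\CG,\mu}\otimes_{\CO_E}\CO_{E'}
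\]
which is an isomorphism over $E'$. In particular, Conjecture \ref{conj} holds
after base change to $\CO_{E'}$.
\end{thm}

\begin{remark}
Any ramified quadratic extension of a field satisfying (a) satisfies both
conditions. So does the explicit field of \cite[\S11.2]{YZZ1}, which contains a
square root of a uniformizer of each $F$ in (b).
\end{remark}

The local model diagram gives the global statement.

\begin{corollary}\label{global}
In the situation of Theorem \ref{main}, let $\rK=\CG(\BZ_p)\rK^p$ with $\rK^p$
sufficiently small. Then $\Sh_\rK(\bG,\bX)_{E'}$ has a semi-stable model over
$\CO_{E'}$ which is projective over the canonical integral model.
\end{corollary}

\subsection{Strategy of the proof}
The proof in \cite{YZZ1} starts from the singular scheme $\Mloc_{\CG,\mu}$ and
blows up Schubert varieties. It needs equations for both, including spin
conditions, and it needs certain auxiliary matrix schemes to be flat and
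integral. The blow-ups are computed separately in the symplectic, split
orthogonal and quasi-split orthogonal cases. The results are then assembled
using a torsor diagram for splitting models and Hartl's resolution of products
\cite{Ha}. The sequel \cite{YZZ2} relies on the same charts.

We go in the opposite direction. The group $\CG$ is the connected stabilizer of
a single lattice $\Lambda$, and $\Mloc_{\CG,\mu}$ is finite over the
Grassmannian of $\Lambda$. It therefore suffices to find an equivariant
semi-stable model of the flag variety on which the tautological subspace
extends to a subbundle of $\Lambda$. This takes three steps.

First, over $\CO_{E'}$ the lattice $\Lambda$ can be enlarged to a $\CG$-stable
self-dual lattice. For a symplectic or orthogonal group over $\BQ_p$ this has
the form
\[
\Lambda\otimes\CO_{E'}=\gamma A\perp B\ \subset\ L=A\perp B,
\qquad \gamma^2\in p\,\CO_{E'}^\times .
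\]
The Lagrangian Grassmannian of $L$ is smooth. Whether its tautological bundle
$\CW$ gives a subbundle of $\Lambda$ depends on the projection $\CW\to A$.
The key observation (Lemma \ref{transversal}) is that this projection is
locally an identity block plus a matrix of \emph{independent coordinates}. The
reason is simply that, for a Lagrangian $W$, the subspaces $W\cap A$ and
$W\cap B$ meet in zero. From this point on the bilinear form plays no role in
the blow-ups.

Second, a matrix of independent coordinates can be simplified by blowing up
coordinate subspaces and performing Gaussian elimination (Proposition
\ref{blowup}). This is the only blow-up calculation in the paper.

Third, both steps work over an arbitrary semi-stable base (Theorem
\ref{relative}). We can therefore treat Weil restrictions and products by
repeating them, once for each embedding into $E'$ of the ground field of each
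factor.

\begin{remark}
The scheme $\Mss$ is thus obtained from $\Spec\CO_{E'}$ by a sequence of
Lagrangian Grassmannian bundles and blow-ups in smooth centers. We neither use
nor reprove the intermediate results \cite[Theorems 5.1, 6.1, 9.1]{YZZ1} about
blow-ups along Schubert varieties. The external input for Theorem \ref{main} is
the description of parahorics by lattices and the basic properties of canonical
local models, both recalled in \S\ref{s-local}, together with the Jordan
splitting of lattices.
\end{remark}

\subsection{Organization}
In Part \ref{part1}, \S\ref{s-local} reduces the theorem to the extension of a
subbundle, and \S\ref{s-generic} carries out the blow-up calculation. Part
\ref{part2} proves Theorem \ref{main}: we treat one Lagrangian Grassmannian in
\S\ref{s-lag} and iterate in \S\ref{s-weil}. Part \ref{part3} deduces Corollary
\ref{global}.

Throughout, $\CO=\CO_{E'}$ has uniformizer $\pi$ and residue field $k$. A
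subscript $\eta$ denotes the generic fiber, and a subbundle is a local direct
summand. By a \emph{model} we mean a projective semi-stable $\CO$-scheme, not
necessarily connected, with an action of $\CG_\CO$. Morphisms of models are
required to be equivariant. Models are regular and flat over $\CO$.

\part{Local models and blow-ups}\label{part1}

\section{Canonical local models}\label{s-local}

\subsection{Vertex lattices}\label{ss-vertex}
Write $\bB_{\BQ_p}$ as a product of minimal $*$-stable factors. Let $\wt F_i$
be the center of the $i$-th factor, $F_i\subset\wt F_i$ the field fixed by $*$,
and $\varpi_i$ a uniformizer of $F_i$. By $(\dagger)$ and Morita equivalence we
may replace $\bV_{\BQ_p}$ by $V=\bigoplus_iV_i$, where $V_i$ is a free
$\wt F_i$-module with a non-degenerate $F_i$-bilinear form $h_i$ of one of the
following types.\footnote{A ramified unitary factor of rank one is not seen by
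$G^{\mathrm{ad}}$. Such a factor may be ignored: the tautological subspace is
constant on it, so it automatically extends as required in Lemma
\ref{criterion}.}
\begin{enumerate}
\item[(A)] $\wt F_i$ is $F_i\times F_i$ or the unramified quadratic extension
of $F_i$, and $h_i$ is the trace of a hermitian form.
\item[(C)] $\wt F_i=F_i$ and $h_i$ is alternating.
\item[(D)] $\wt F_i=F_i$ and $h_i$ is symmetric.
\end{enumerate}
Then $G$ is the neutral component of the group of
$g\in\prod_i\GL_{\wt F_i}(V_i)$ which multiply all the $h_i$ by a common scalar
$c(g)\in\mathbb G_m$. The weights of $\mu$ on $V$ are $0$ and $1$, and
$c\circ\mu=\mathrm{id}$. Hence both weight spaces are totally isotropic of half
the dimension. The flag variety $\Fl$ of $(G,\mu)$ is the $E$-subvariety of the
Grassmannian of $V$ given by the $G$-orbit of a weight space.

A \emph{vertex lattice} is a sum $\Lambda=\bigoplus_i\Lambda_i$ of
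$\CO_{\wt F_i}$-lattices with
\[
\varpi_i\Lambda_i^\vee\subset\Lambda_i\subset\Lambda_i^\vee,
\]
where duals are taken for $h_i$. Since $p$ is odd, the parahoric group schemes
of $G$ are the connected stabilizers of self-dual multichains of lattices; see
\cite{BT}, and \cite[Chapter 3]{RZ} for the terminology. Every such multichain
contains a vertex lattice. Indeed, if $\wt F_i$ is a field, take the largest
member with $\Lambda_i\subset\Lambda_i^\vee$; otherwise take a member in one
half of $V_i$ plus its dual in the other half. A maximal parahoric $\CG$ is
therefore the connected stabilizer of a vertex lattice $\Lambda$, which we fix.

This is the only use of maximality. What we need from it is the following: the
group scheme $\CG$ is smooth with connected fibers, it acts on $\Lambda$, the
character $c$ extends to it, and $\CG(\breve\BZ_p)$ has finite index in the
stabilizer of $\Lambda\otimes\breve\BZ_p$ in $G(\breve\BQ_p)$.

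\subsection{Reduction to the extension of a subbundle}
The canonical local model is the normal flat projective $\CO_E$-scheme with
$\CG_{\CO_E}$-action which represents the closure of $\Fl$ in the
Beilinson--Drinfeld Grassmannian of $\CG$; see \cite[\S21.4]{SW},
\cite[Theorem 1.2]{AGLR} and \cite{GL}. We use three of its basic properties.
\begin{enumerate}
\item[(M1)] The generic fiber of $\Mloc_{\CG,\mu}$ is $\Fl$, and its
$\overline{\mathbb F}_p$-points form a subset of
$G(\breve\BQ_p)/\CG(\breve\BZ_p)$.
\item[(M2)] A homomorphism of parahoric group schemes $\CG\to\CG'$ taking $\mu$
to a minuscule $\mu'$ induces a morphism of local models over $\CO_E$. On flag
varieties and on $\overline{\mathbb F}_p$-points it is the evident map
(\cite[Proposition 4.16]{AGLR}, \cite[Proposition 18.4.1]{SW}).
\item[(M3)] The local model of $\GL(\Lambda)$ for a cocharacter with weights
$0$ and $1$ is the corresponding Grassmannian $\Gr(\Lambda)$.
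\end{enumerate}

\begin{lemma}\label{criterion}
Let $Y$ be a model with $Y_\eta=\Fl_{E'}$ as $G$-varieties. Suppose that the
tautological subbundle of $V\otimes_{\BQ_p}\CO_{Y_\eta}$ extends to a subbundle
of $\Lambda\otimes_{\BZ_p}\CO_Y$. Then the identity of $\Fl_{E'}$ extends to an
equivariant projective morphism $Y\to\Mloc_{\CG,\mu}\otimes_{\CO_E}\CO$.
\end{lemma}

\begin{proof}
Put $M=\Mloc_{\CG,\mu}\otimes_{\CO_E}\CO$. By (M2) and (M3) there is a proper
morphism $M\to\Gr(\Lambda)_\CO$, which is a closed immersion over $E'$. On
$\overline{\mathbb F}_p$-points it is a restriction of the map
$g\,\CG(\breve\BZ_p)\mapsto g(\Lambda\otimes\breve\BZ_p)$, which has finite
fibers. Hence the morphism is finite.

The given subbundle defines a morphism $Y\to\Gr(\Lambda)_\CO$. The schematic
closure of $Y_\eta$ in $Y\times_{\Gr(\Lambda)_\CO}M$ is finite and birational
over the normal scheme $Y$, so it is isomorphic to $Y$. This gives $Y\to M$. It
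is projective because $Y$ is. It is equivariant because it is so over $E'$ and
$\CG_\CO\times_\CO Y$ is flat over $\CO$.
\end{proof}

\subsection{Previous results}\label{ss-previous}
Table \ref{table} lists the constructions closest to ours. A fuller list is in
\cite[\S2]{YZZ1}.

\begin{table}[htbp]
\centering\scriptsize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{p{0.2\textwidth}p{0.2\textwidth}p{0.49\textwidth}}
\hline
\textbf{Group}&\textbf{Level}&\textbf{Reference and starting point}\\
\hline
$\GSp_{2g}$&Siegel parahoric&Faltings \cite{Fa}: the matrix equations of the
local model\\
$\GSp_6$&Iwahori&Genestier \cite{Ge}: the smooth Lagrangian Grassmannian\\
$\GL_5$&Iwahori&Gora \cite{Go}: Grassmannians and Mustafin varieties\\
$\Res\GL_n$, $\Res\GSp_{2g}$&Restriction of a hyperspecial level&
Pappas--Rapoport \cite{PR}: splitting models\\
As in $(\dagger)$&Maximal&Yang--Zachos--Zhao \cite{YZZ1}: charts of local
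models and of their Schubert varieties\\
$\GSp_{2g}$, split $\mathrm{GSO}_{2g}$&Maximal&Yang--Zachos--Zhao \cite{YZZ2}:
the same charts, giving regular models over $\CO_E$\\
\hline
\end{tabular}
\medskip
\caption{Related constructions}\label{table}
\end{table}

Several of our ingredients are borrowed. The idea of blowing up a smooth
Grassmannian in its special fiber until it maps to the local model is
Genestier's \cite{Ge}. Gaussian elimination on the charts of a blow-up is the
classical method for complete collineations and for Kausz's compactification of
$\GL_n$ \cite{Va,Ka}; it also drives the induction in \cite{YZZ1}. Blow-ups of
ordinary and isotropic Grassmannians adapted to a direct sum decomposition are
studied, for other purposes, by Huruguen \cite{Hu}, Fang--Wu \cite{FW} and
Fang--Massarenti--Wu \cite{FMW}. That a vertex becomes hyperspecial after a
ramified extension is a familiar fact about buildings. Finally, treating one
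embedding at a time is the idea behind splitting models \cite{PR}, and we carry
it out with lattices over $\CO[u]$ as in \cite{PZ,Le}.

\section{Generic sheaves and their blow-ups}\label{s-generic}

For a $q\times r$ matrix $X$ over a scheme $U$, we write $\coker X$ for the
cokernel of $X\colon\CO_U^r\to\CO_U^q$. We allow $q=0$ and $r=0$.

\begin{defn}
Let $Y$ be a model and $\Delta$ an effective divisor supported in its special
fiber. A coherent $\CO_\Delta$-module $\CQ$ is \emph{generic along $\Delta$} if
every point of $\Delta$ has an open neighborhood $U\subset Y$ with a smooth
$\CO$-morphism
\[
U\longrightarrow\Spec\CO[t_1,\dots,t_s,X]/(t_1\cdots t_s-\pi)
\quad\text{such that}\quad
\CQ|_U\simeq(\coker X)\otimes\CO_\Delta .
\]
Here $X=(x_{ij})$ is a matrix of indeterminates, whose size may depend on $U$.
We call this a \emph{chart} for $\CQ$.
\end{defn}

Suppose that an entry of $X$, say $x_{11}$, is invertible. Then
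\begin{equation}\label{pivot}
\coker X\simeq\coker X^\flat,\qquad
X^\flat=\bigl(x_{ij}-x_{i1}x_{11}^{-1}x_{1j}\bigr)_{i,j\geq2}.
\end{equation}
Replacing the $x_{ij}$ with $i,j\geq2$ by the entries of $X^\flat$ is a change
of coordinates. So around any $y\in\Delta$ we can find, by repeating this, a
chart with $X(y)=0$.

\begin{prop}\label{blowup}
Let $Y$ be a model and $\CQ$ an equivariant sheaf which is generic along
$\Delta$. There is a morphism of models $f\colon Y'\to Y$, composed of blow-ups
along smooth subschemes of the special fibers, such that the stalks of $f^*\CQ$
have projective dimension at most one over $\CO_{Y'}$.
\end{prop}

\begin{proof}
If $\Delta=0$, then $\CQ=0$. Otherwise let $m$ be the largest multiplicity of a
component of $\Delta$, and $n$ the number of components with this multiplicity.
Choose one of them, $D$, and put
\[
q=\max_{y\in D}\ \dim_{\kappa(y)}\CQ\otimes\kappa(y).
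\]
We use lexicographic induction on $(m,n,q)$.

\smallskip\noindent\emph{The center.}
Let $Z\subset D$ be the reduced closed subscheme on which the maximum is
attained. Since $\CG_k$ is smooth and connected, it preserves $D$ and hence
$Z$. The action therefore lifts to the blow-up $b\colon Y_1\to Y$ along $Z$.

Around $y\in Z$, take a chart with $X(y)=0$. Then $X$ has $q$ rows. After
shrinking and renumbering, $D=V(t_1)$ and $\Delta=V(\delta)$ with
$\delta=t_1^mt_2^{m_2}\cdots t_s^{m_s}$. At points of $D$ the fiber of $\CQ$
has dimension $q-\rank X$. Thus
\[
Z=V(t_1,X).
\]
This is an equality of schemes, because the right side is smooth over $k$.

\smallskip\noindent\emph{The blow-up.}
Blowing up commutes with smooth base change. So the part of $Y_1$ above our
chart is covered by open sets of two kinds, on which the exceptional divisor
$D_1$ has an equation $z$ and $X=zX_1$.
\begin{enumerate}
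\item[(i)] $z=t_1$. The coordinates are $t_1,\dots,t_s$ and the entries of
$X_1$, with the single relation $t_1\cdots t_s=\pi$.
\item[(ii)] $z=x_{ij}$ and $t_1=zt_1'$. The $(i,j)$-entry of $X_1$ is $1$. The
coordinates are $z,t_1',t_2,\dots,t_s$ and the other entries of $X_1$, with the
single relation $zt_1't_2\cdots t_s=\pi$.
\end{enumerate}
Hence $Y_1$ is a model. Put $\Delta_1=b^*\Delta-D_1$, and let
$\CQ_1\subset b^*\CQ$ be the product of $b^*\CQ$ with the ideal of $D_1$. This
is an equivariant sheaf. On the open sets above,
$b^*\CQ=\CO_{Y_1}^q/(\im(zX_1)+\delta\CO_{Y_1}^q)$, so
\begin{equation}\label{peel}
\CQ_1\simeq(\coker X_1)\otimes\CO_{Y_1}/(\delta/z),\qquad
b^*\CQ/\CQ_1\simeq(\CO_{Y_1}/z)^q .
\end{equation}
In case (ii), \eqref{pivot} replaces $X_1$ by a matrix of coordinates with
$q-1$ rows. Away from $Z$ nothing has changed. Therefore $\CQ_1$ is generic
along $\Delta_1$.

\smallskip\noindent\emph{The induction.}
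If $Z=D$, then $b$ is an isomorphism and $\Delta_1=\Delta-D$, so $(m,n)$ drops.
If $Z\neq D$, the components of $D_1$ have multiplicity $m-1$ in $\Delta_1$, so
$(m,n)$ is unchanged. In this case we continue with the strict transform of
$D$. It misses the open sets (i), so the fibers of $\CQ_1$ on it have dimension
at most $q-1$.

In either case, induction gives a morphism $f_1\colon Y'\to Y_1$ as in the
statement for $\CQ_1$. Since $z$ divides $\pi$, it remains a non-zero-divisor
on $Y'$. By \eqref{peel}, the sequence
\[
0\to f_1^*\CQ_1\to f_1^*b^*\CQ\to f_1^*(b^*\CQ/\CQ_1)\to0
\]
is therefore exact, and its last term has projective dimension at most one. So
has its first term, and hence its middle term. Take $f=b\circ f_1$.
\end{proof}

\part{The unitary, symplectic and orthogonal cases}\label{part2}

\section{Semi-stable resolution for Lagrangian Grassmannians}\label{s-lag}

Fix one of the types (A), (C), (D). A \emph{form} on a vector bundle $\CE$ of
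even rank is a bilinear form $h$, alternating in type (C) and symmetric
otherwise. In type (A) it comes with a decomposition $\CE=\CE^+\oplus\CE^-$
into totally isotropic subbundles, and all subbundles of $\CE$ are required to
be compatible with this decomposition. A bundle with a form is
\emph{equivariant} if $\CG_\CO$ acts on it, multiplies $h$ by $c$, and in type
(A) preserves $\CE^\pm$. If $h$ is perfect on a dense open set, we use it to
regard $\CE$ as a subsheaf of its dual $\CE^\vee$.

A \emph{Lagrangian} is a totally isotropic subbundle of half the rank. For a
perfect form, the Lagrangians are parametrized by a scheme $\Lag(\CE)$ which is
smooth and projective over the base. In type (A), a Lagrangian
$\CW^+\oplus\CW^-$ is determined by the arbitrary subbundle
$\CW^-\subset\CE^-$, so $\Lag(\CE)$ is the disjoint union of the Grassmannians
of $\CE^-$.

\begin{thm}\label{relative}
Let $a\in\pi\CO$ be non-zero, and of even valuation in types {\rm(C)} and
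{\rm(D)}. Let $Y$ be a model, and let $\CE$ be an equivariant bundle with a
form on $Y$ such that $\CE^\vee/\CE$ is a locally free $\CO_Y/a$-module. Then
there is a morphism of models $Y'\to Y$ with $Y'_\eta=\Lag(\CE_\eta)$ such that
the tautological Lagrangian extends to a Lagrangian $\CF\subset\CE_{Y'}$.
\end{thm}

\subsection{A self-dual bundle}
Near a point $y$ of the special fiber there is an orthogonal decomposition
\begin{equation}\label{jordan}
\CE=\CE_0\perp\CE_1,\qquad
\text{$h$ perfect on $\CE_0$,\quad $a^{-1}h$ perfect on $\CE_1$.}
\end{equation}
To see this, let $\CE_0$ lift a complement of the radical of
$\CE\otimes\kappa(y)$, and put $\CE_1=\CE_0^\perp$. The form on $\CE_1$
vanishes at $y$. So the free $\CO_{Y,y}/a$-module $(\CE_1^\vee/\CE_1)_y$ has
the same rank as $\CE_1$, which forces $\CE_1=a\CE_1^\vee$ near $y$.

Define $\gamma\in\CO$ and an equivariant sheaf $\CL$ with
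$\CE\subset\CL\subset\CE^\vee$ by
\[
\begin{array}{lll}
\gamma^2\in a\CO^\times,&\CL=\CE+\gamma\CE^\vee&\text{in types (C) and (D)},\\[2pt]
\gamma=a,&\CL=\CE^+\oplus(\CE^\vee)^-&\text{in type (A)}.
\end{array}
\]
In terms of \eqref{jordan}, put $\CA=\gamma^{-1}\CE_1$ and $\CB=\CE_0$. Then
$\CE=\gamma\CA\perp\CB$, while $\CL=\CA\perp\CB$ in types (C) and (D), and
$\CL=(\gamma\CA^+\oplus\CA^-)\perp\CB$ in type (A). In all cases $\CL$ is a
vector bundle on which $h$ is perfect. Hence $T=\Lag(\CL)$ is smooth over $Y$,
and it is a model with $T_\eta=\Lag(\CE_\eta)$.

Let $\CW\subset\CL_T$ be the tautological Lagrangian, and consider the
equivariant sheaf
\[
\CQ=\coker\bigl(\CE_T\longrightarrow\CL_T/\CW\bigr).
\]

\subsection{The tangent space calculation}

\begin{lemma}\label{transversal}
The sheaf $\CQ$ is generic along the divisor $V(\gamma)\subset T$.
\end{lemma}

\begin{proof}
We begin with types (C) and (D). Let $x$ be a point of the special fiber of
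$T$. Near $x$ we have $\CQ=(\coker\phi)\otimes\CO_T/\gamma$, where
$\phi\colon\CW\to\CA_T$ is the projection along $\CB_T$. Choose local bases in
which
\[
\phi=\begin{pmatrix}I&0\\0&X\end{pmatrix},\qquad X(x)=0 .
\]
Then $\coker\phi=\coker X$. The entries of $X$ define a $Y$-morphism from a
neighborhood of $x$ to an affine space over $Y$. Since $Y$ is semi-stable, it
suffices to show that this morphism is smooth at $x$. Since $T$ is smooth over
$Y$, this amounts to the surjectivity of $dX$ on the relative tangent space at
$x$.

Let $L,W,A,B$ be the fibers of $\CL,\CW,\CA,\CB$ at $x$. The kernel of
$\phi(x)$ is $W\cap B$, and its cokernel is $L/(W+B)$. A relative tangent
vector is a linear map $\xi\colon W\to L/W$ for which the deformation
$w\mapsto w+\varepsilon\xi(w)$ of $W$ stays isotropic. For $w\in W\cap B$, the
projection to $A$ of $w+\varepsilon\xi(w)$ is $\varepsilon$ times that of
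$\xi(w)$. Hence $dX(\xi)$ is the composite
\begin{equation}\label{derivative}
W\cap B\hookrightarrow W\xrightarrow{\ \xi\ }L/W\twoheadrightarrow L/(W+B).
\end{equation}

Now put $\beta(w,w')=h(\xi(w),w')$. This identifies the relative tangent space
with the space of all symmetric forms $\beta$ on $W$ in type (C), and of all
alternating forms in type (D). Moreover, $h$ identifies $L/(W+B)$ with the dual
of $(W+B)^\perp=W\cap A$. Under these identifications, $dX$ is the restriction
\[
\beta\longmapsto\beta|_{(W\cap B)\times(W\cap A)} .
\]
The subspaces $W\cap B$ and $W\cap A$ meet in zero. So every pairing between
them extends to a symmetric form on $W$, and also to an alternating one. Thus
$dX$ is surjective.

In type (A) we have $\CE^+=\CL^+$, and the same argument applies to the
projection $\phi\colon\CW^-\to\CA_T^-$, with a minus sign on every space. The
relative tangent space is now all of $\Hom(W^-,L^-/W^-)$, so surjectivity is
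immediate from \eqref{derivative}.
\end{proof}

\subsection{Semi-stable models}

\begin{proof}[Proof of Theorem \ref{relative}]
By Lemma \ref{transversal}, we can apply Proposition \ref{blowup} to $\CQ$. Let
$f\colon Y'\to T$ be the result. It is an isomorphism over $E'$. In the exact
sequence
\[
\CE_{Y'}\longrightarrow f^*(\CL_T/\CW)\longrightarrow f^*\CQ\longrightarrow0,
\]
the middle term is locally free and the last has projective dimension at most
one. The image of the first map is therefore locally free, and its kernel $\CF$
is a subbundle of $\CE_{Y'}$. We have $\CF_\eta=\CW_\eta$, so $\CF$ is a
Lagrangian by flatness.
\end{proof}

\begin{example}
Take $G=\GSp_4$ with paramodular level, $E'=\BQ_p(\sqrt p)$, $Y=\Spec\CO$,
$\CE=\Lambda\otimes\CO$ and $a=p$. Then $\CA$ and $\CB$ have rank two, and $T$
is a smooth quadric threefold over $\CO$. The model $Y'$ is the blow-up of $T$
along $\Lag(\CA_k)\times\Lag(\CB_k)=\mathbb P^1_k\times\mathbb P^1_k$.
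\end{example}

\begin{remark}
Blow-ups can be needed in type (A) as well. For the anisotropic hermitian plane
over $\BQ_{p^2}$ with signature $(1,1)$, the unique parahoric is maximal, and
the local model becomes the curve with singularity $xy=p$ after an unramified
base change.
\end{remark}

\section{Semi-stable resolution for Weil restrictions and products}\label{s-weil}

Let $F_i^{\mathrm{ur}}$ be the maximal subfield of $F_i$ unramified over
$\BQ_p$. By condition (a) of Theorem \ref{main},
\[
\Lambda\otimes_{\BZ_p}\CO=\bigoplus_{i,\tau}\Lambda_{i,\tau},\qquad
\Lambda_{i,\tau}[1/\pi]=\bigoplus_{\sigma|\tau}V_{i,\sigma}.
\]
Here $\tau$ runs over the embeddings $F_i^{\mathrm{ur}}\to E'$ and $\sigma$
over their extensions to $F_i$, and
\[
\Lambda_{i,\tau}=\Lambda_i\otimes_{\CO_{F_i^{\mathrm{ur}}},\tau}\CO,\qquad
V_{i,\sigma}=V_i\otimes_{F_i,\sigma}E'.
\]
Each $V_{i,\sigma}$ carries a perfect form in the sense of \S\ref{s-lag}. In
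type (A), its two summands are the eigenspaces of $\wt F_i$.

\begin{prop}\label{onefactor}
Fix $(i,\tau)$ and a model $Y$. There is a morphism of models $Y'\to Y$ with
\[
Y'_\eta=Y_\eta\times\prod_{\sigma|\tau}\Lag(V_{i,\sigma})
\]
such that the direct sum of the tautological Lagrangians extends to a subbundle
of $\Lambda_{i,\tau}\otimes_\CO\CO_{Y'}$.
\end{prop}

We shall apply Theorem \ref{relative} once for each $\sigma$. The following
lemma ensures that its hypothesis persists from one step to the next.

\subsection{Vertex bundles}
Let $u$ be the coordinate on $\mathbb A^1$. A \emph{vertex bundle} over a model
$Y$ is a vector bundle $\CN$ on $\mathbb A^1_Y$ with a form $h$ such that the
cokernel of $h\colon\CN\to\CN^\vee$ is killed by $u$. This notion is stable
under pull-back along morphisms of models.

\begin{lemma}\label{hecke}
Let $\CN$ be a vertex bundle over $Y$, let $a\in\pi\CO$ be non-zero, and put
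$\CE=\CN/(u-a)\CN$.
\begin{enumerate}
\item The sheaf $\CE^\vee/\CE$ is a locally free $\CO_Y/a$-module.
\item If $\CF\subset\CE$ is a Lagrangian, then its inverse image
$\CN'\subset\CN$, with the form $h'=h/(u-a)$, is a vertex bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Being killed by $u$, the sheaf $\CN^\vee/\CN$ is a coherent
$\CO_Y$-module. The map $\CN\to\CN^\vee$ is an isomorphism where $u\neq0$, so
it is injective on every fiber $\mathbb A^1_{\kappa(y)}$. Hence
$\operatorname{Tor}_1^{\CO_Y}(\CN^\vee/\CN,\kappa(y))=0$ for all $y\in Y$, and
$\CN^\vee/\CN$ is locally free over $\CO_Y$. Its reduction modulo $a$ is
$\CE^\vee/\CE$.

(2) Let $2d$ be the rank of $\CN$. The quotient $\CN/\CN'=\CE/\CF$ is locally
free of rank $d$ on the divisor $u=a$. So $\CN'$ is a vector bundle, and
locally $\CN'\to\CN$ has determinant $(u-a)^d$ up to a unit. The form $h'$ is
regular on $\CN'$ because $\CF$ is isotropic, and its discriminant agrees with
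that of $h$ on $\CN$ up to a unit. Thus $h'$ is perfect where $u\neq0$. Where
$u\neq a$, we have $\CN'=\CN$ and $h'$ is a unit multiple of $h$.

It follows that the rational map $u\,h'^{-1}$ from $\CN'^\vee$ to $\CN'$ is
regular outside $V(u,a)$. This set has codimension two in the regular scheme
$\mathbb A^1_Y$, so the map is regular everywhere.
\end{proof}

\subsection{Semi-stable models}

\begin{proof}[Proof of Proposition \ref{onefactor}]
Let $\sigma_1,\dots,\sigma_e$ be the extensions of $\tau$. The elements
$a_j=\sigma_j(\varpi_i)\in\pi\CO$ are distinct and non-zero. In types (C) and
(D) they have even valuation, by condition (b) of Theorem \ref{main}. Put
$P_j=\prod_{l\leq j}(u-a_l)$. Then $\Lambda_{i,\tau}$ is free over
$\CO[u]/(P_e)$, with $u$ acting as $\varpi_i$.

We first lift it to $\CO[u]$. By the Jordan splitting, the vertex lattice
$\Lambda_i$ is an orthogonal sum of
\begin{itemize}
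\item hermitian lines with a generator of length $1$ or $\varpi_i$, in type (A);
\item standard symplectic planes scaled by $1$ or $\varpi_i$, in type (C);
\item lines with a generator of length $\zeta$ or $\zeta\varpi_i$, for various
roots of unity $\zeta\in F_i^{\mathrm{ur}}$, in type (D).
\end{itemize}
So $\Lambda_{i,\tau}$ has a basis, compatible with the two summands in type
(A), whose Gram matrix is $\diag(H_0,uH_1)$ with $H_0,H_1$ invertible over
$\CO$. Let $\CN_0$ be the free $\CO[u]$-module with this Gram matrix, and $h$
its form. Then $\CN_0/P_e\CN_0=\Lambda_{i,\tau}$, and $\CN_0$ defines a vertex
bundle over every model. We omit pull-backs from the notation.

Starting from $Y_0=Y$, we construct morphisms of models $Y_j\to Y_{j-1}$ and
subsheaves $\CN_j\subset\CN_0$ on $\mathbb A^1_{Y_j}$ with the following
properties.
\begin{enumerate}
\item We have
$Y_{j,\eta}=Y_\eta\times\prod_{l\leq j}\Lag(V_{i,\sigma_l})$. Denote the
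tautological Lagrangians by $\CW_l$.
\item With the form $h/P_j$, the sheaf $\CN_j$ is a vertex bundle.
\item The quotient $\CN_0/\CN_j$ is a vector bundle on $Y_j$, and its generic
fiber is the natural quotient $\bigoplus_{l\leq j}V_{i,\sigma_l}/\CW_l$ of
$\CN_{0,\eta}$.
\end{enumerate}
For $j=e$, the subbundle $\CN_e/P_e\CN_0$ then proves the proposition.

Suppose that $Y_{j-1}$ and $\CN_{j-1}$ are given, and put
$\CE=\CN_{j-1}/(u-a_j)\CN_{j-1}$. By (3) and flatness,
$P_{j-1}\CN_0\subset\CN_{j-1}$, and so $P_e\CN_0\subset(u-a_j)\CN_{j-1}$. Hence
$\CE$ is the cokernel of $u-a_j$ acting on the subbundle
\[
\CN_{j-1}/P_e\CN_0\ \subset\ \Lambda_{i,\tau}\otimes\CO_{Y_{j-1}} .
\]
The generic fiber of this subbundle is
$\bigoplus_{l<j}\CW_l\oplus\bigoplus_{l\geq j}V_{i,\sigma_l}$, which is stable
under $G$. By flatness the subbundle is stable under $\CG_\CO$, so $\CG_\CO$
acts on $\CE$. Since the $a_l$ are distinct, $\CE_\eta$ is the constant bundle
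$V_{i,\sigma_j}$, with its form divided by the non-zero constant
$P_{j-1}(a_j)$. In particular, $\CE$ is equivariant as a bundle with a form.

By Lemma \ref{hecke}(1), Theorem \ref{relative} applies to $\CE$ and $a_j$. It
gives a model $Y_j$ satisfying (1), and a Lagrangian $\CF\subset\CE_{Y_j}$
extending $\CW_j$. The inclusion $\CN_{j-1}\subset\CN_0$ stays injective on
$\mathbb A^1_{Y_j}$, because its cokernel is flat over $Y_{j-1}$. Let
$\CN_j\subset\CN_{j-1}$ be the inverse image of $\CF$. Property (2) is Lemma
\ref{hecke}(2). Property (3) holds because $\CN_0/\CN_j$ is an extension of
$\CN_0/\CN_{j-1}$ by $\CE/\CF$, and $\CF_\eta=\CW_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from the model $\Spec\CO$, and apply Proposition \ref{onefactor} to each
pair $(i,\tau)$ in turn. We obtain a model $Y$ with
\[
Y_\eta=\prod_{i,\sigma}\Lag(V_{i,\sigma})
\]
on which the tautological subbundle of $V\otimes\CO_{Y_\eta}$ extends to a
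subbundle of $\Lambda\otimes\CO_Y$.

By \S\ref{ss-vertex}, the weight spaces of $\mu$ are geometric points of
$Y_\eta$. Over $\overline\BQ_p$, the connected group $G$ contains the product
over all $(i,\sigma)$ of the groups $\GL(V_{i,\sigma}^-)$,
$\mathrm{Sp}(V_{i,\sigma})$ or $\mathrm{SO}(V_{i,\sigma})$, according to the
type. So it acts transitively on each geometric connected component of
$Y_\eta$. Therefore $\Fl_{E'}$ is a connected component of $Y_\eta$.

Let $\Mss$ be its closure in $Y$. It is stable under $\CG_\CO$, and it is a
connected component of $Y$ because $Y$ is regular. Hence it is a model, and
Lemma \ref{criterion} provides the required morphism.
\end{proof}

\part{Applications}\label{part3}

\section{Applications to Shimura varieties}

Let $\sS_\rK$ be the canonical integral model over $\CO_E$. It fits into a
local model diagram
\[
\sS_\rK\longleftarrow\wt\sS_\rK\longrightarrow\Mloc_{\CG,\mu},
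\]
in which the left arrow is a $\CG$-torsor and the right arrow is smooth and
equivariant; see \cite[\S8.2]{PZ} and the references in \cite[\S11.1]{YZZ1}. As
in the latter paper, we pass to the Shimura variety by a linear modification in
the sense of \cite[\S2]{Pa}.

\begin{proof}[Proof of Corollary \ref{global}]
Each step in the construction of $\Mss$ comes with an equivariant relatively
ample line bundle, namely $(\det\CW)^{-1}$ or the ideal of the exceptional
divisor. Hence $\Mss$ has an equivariant ample line bundle. Consequently
\[
\wt\sS^{\mathrm{ss}}_\rK=\wt\sS_\rK\times_{\Mloc_{\CG,\mu}}\Mss
\]
descends along the torsor to a projective $\sS_{\rK,\CO}$-scheme
$\sS_\rK^{\mathrm{ss}}$ with the same generic fiber. The components of
$\Mss_k$ are stable under $\CG_k$, so their inverse images descend to divisors
on $\sS_\rK^{\mathrm{ss}}$.

The scheme $\wt\sS^{\mathrm{ss}}_\rK$ is smooth over $\Mss$ and is a smooth
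cover of $\sS_\rK^{\mathrm{ss}}$. It follows that $\sS_\rK^{\mathrm{ss}}$ is
regular, that its special fiber is the sum of these divisors, and that the
divisors and their intersections are smooth of the expected dimension. This is
equivalent to semi-stability \cite[Proposition 1.3]{Ha}.
\end{proof}

\begin{thebibliography}{YZZ2}

\bibitem[AGLR]{AGLR} J. Ansch\"utz, I. Gleason, J. Louren\c co and T. Richarz,
\emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Sch\'emas en groupes et immeubles
des groupes classiques sur un corps local}, Bull. Soc. Math. France
\textbf{112} (1984), 259--301; II, \textbf{115} (1987), 141--195.

\bibitem[Fa]{Fa} G. Faltings, \emph{Explicit resolution of local singularities
of moduli-spaces}, J. Reine Angew. Math. \textbf{483} (1997), 183--196.

\bibitem[FMW]{FMW} H. Fang, A. Massarenti and X. Wu, \emph{Canonical blow-ups
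of Lagrangian and orthogonal Grassmannians}, arXiv:2603.00386.

\bibitem[FW]{FW} H. Fang and X. Wu, \emph{Canonical blow-ups of Grassmannians
I: How canonical is a Kausz compactification?}, arXiv:2411.10763.

\bibitem[Ge]{Ge} A. Genestier, \emph{Un mod\`ele semi-stable de la vari\'et\'e
de Siegel de genre $3$ avec structures de niveau de type $\Gamma_0(p)$},
Compositio Math. \textbf{123} (2000), 303--328.

\bibitem[GL]{GL} I. Gleason and J. Louren\c co, \emph{Tubular neighborhoods of
local models}, Duke Math. J. \textbf{173} (2024).

\bibitem[Go]{Go} F. Gora, \emph{Local models, Mustafin varieties and
semi-stable resolutions}, arXiv:1912.12492.

\bibitem[Ha]{Ha} U. Hartl, \emph{Semi-stability and base change}, Arch. Math.
\textbf{77} (2001), 215--221.

\bibitem[Hu]{Hu} M. Huruguen, \emph{Log homogeneous compactifications of some
classical groups}, arXiv:1403.4337.

\bibitem[Ka]{Ka} I. Kausz, \emph{A modular compactification of the general
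linear group}, Doc. Math. \textbf{5} (2000), 553--594.

\bibitem[Le]{Le} B. Levin, \emph{Local models for Weil-restricted groups},
Compositio Math. \textbf{152} (2016), 2563--2601.

\bibitem[Pa]{Pa} G. Pappas, \emph{On the arithmetic moduli schemes of PEL
Shimura varieties}, J. Algebraic Geom. \textbf{9} (2000), 577--605.

\bibitem[PR]{PR} G. Pappas and M. Rapoport, \emph{Local models in the ramified
case II. Splitting models}, Duke Math. J. \textbf{127} (2005), 193--250.

\bibitem[PRS]{PRS} G. Pappas, M. Rapoport and B. Smithling, \emph{Local models
of Shimura varieties, I. Geometry and combinatorics}, Handbook of Moduli,
Vol.~III, International Press, 2013, 135--217.

\bibitem[PZ]{PZ} G. Pappas and X. Zhu, \emph{Local models of Shimura varieties
and a conjecture of Kottwitz}, Invent. Math. \textbf{194} (2013), 147--254.

\bibitem[RZ]{RZ} M. Rapoport and Th. Zink, \emph{Period spaces for
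$p$-divisible groups}, Ann. of Math. Studies 141, Princeton University Press,
1996.

\bibitem[SW]{SW} P. Scholze and J. Weinstein, \emph{Berkeley lectures on
$p$-adic geometry}, Ann. of Math. Studies 207, Princeton University Press,
2020.

\bibitem[Va]{Va} I. Vainsencher, \emph{Complete collineations and blowing up
determinantal ideals}, Math. Ann. \textbf{267} (1984), 417--432.

\bibitem[YZZ1]{YZZ1} J. Yang, I. Zachos and Z. Zhao, \emph{On semi-stable
integral models for Shimura varieties}, arXiv:2608.07105.

\bibitem[YZZ2]{YZZ2} J. Yang, I. Zachos and Z. Zhao, \emph{Regular integral
models of Shimura varieties and a conjecture of Pappas}, arXiv:2610.09475.

\end{thebibliography}

\end{document}
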